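\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rf}{\mathit{Ref}}
\newcommand{\Coll}{\mathit{Coll}}
\newcommand{\rs}{\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\FA}{\mathbb A}
\newcommand{\FL}{\mathbb L}
\newcommand{\FP}{\mathbb P}
\newcommand{\FQ}{\mathbb Q}
\newcommand{\FR}{\mathbb R}
\newcommand{\FS}{\mathbb S}
\newcommand{\FT}{\mathbb T}
\newcommand{\FU}{\mathbb U}

\title{An Easton theorem for stationary reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, relative to a proper class of supercompact cardinals, the possible global patterns of stationary reflection from one cofinality to another. A single finitary rule is the only constraint. In particular there are no additional constraints at successors of singular cardinals or at inaccessible cardinals.
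\end{abstract}

\section{Introduction}

A set $S$ of ordinals \emph{reflects} at $\delta$ when $\delta$ has uncountable cofinality and $S\cap\delta$ is stationary in $\delta$. We are concerned with the following principles, in the notation of Cummings and Shelah \cite{CS}.

\begin{definition}
For regular $\kappa<\mu$ let $T^\mu_\kappa=\{\alpha<\mu:\cf(\alpha)=\kappa\}$. For regular $\kappa<\lambda<\mu$, $\Rf(\mu,\lambda,\kappa)$ says that each stationary subset of $T^\mu_\kappa$ reflects at some point of $T^\mu_\lambda$.
\end{definition}

The models of Baumgartner \cite{B} and Magidor \cite{M} show that many of these principles can hold together. Cummings and Shelah proved that certain instances at $\aleph_3$ are independent of one another, and observed two implications which hold in ZFC. Later work has treated parts of the global picture. Cummings and Lambie-Hanson \cite{CL,LH} built models in which all stationary subsets of the successor of a singular cardinal reflect, but some reflect only at small cofinalities. Friedman and Levine \cite{FL} proved an Easton-style theorem for one fixed cofinality $\aleph_k$: the class of $\mu$ such that all stationary subsets of $T^\mu_{\aleph_k}$ reflect is subject only to trivial constraints.

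We will solve the problem in which all three parameters range over all the regular cardinals. Since cardinals will be collapsed, we refer to them by their indices.

\begin{definition}
$\langle\rho_i:i\in \mathrm{On}\rangle$ is the increasing enumeration of the infinite regular cardinals. A \emph{pattern} is a class of triples $(n,m,k)$ of ordinals with $n>m>k$. The \emph{reflection pattern} is $\{(n,m,k):\Rf(\rho_n,\rho_m,\rho_k)\}$.
\end{definition}

So $\rho_\omega=\aleph_{\omega+1}$. Throughout the paper $k,m,n$ denote arbitrary ordinals.

\begin{definition}
A \emph{word} is a finite set of at least two ordinals. Given a pattern $R$, we write $w\vdash v$ if the word $v$ can be reached from the word $w$ by finitely many (possibly no) steps of the following kinds.
\begin{enumerate}
\item Delete an element which is neither the largest nor the smallest.
\item Insert $m$ between consecutive elements $n>k$, where $(n,m,k)\in R$.
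\end{enumerate}
$R$ is \emph{closed} if for all $n>m>k$, $\{n,k\}\vdash\{n,m,k\}$ implies $(n,m,k)\in R$.
\end{definition}

Our results are as follows.

\smallskip
\noindent{\bf Theorem \ref{zfc}:} The reflection pattern is closed.

\smallskip
\noindent{\bf Theorem \ref{main}:} If GCH holds and there is a proper class of supercompact cardinals, then every closed pattern is the reflection pattern of a class-generic extension satisfying ZFC + GCH. Inaccessible limits of supercompact cardinals remain inaccessible in this extension.

\smallskip
\noindent{\bf Theorem \ref{easton}:} Under the same hypotheses we can prescribe arbitrarily, for all regular $\kappa,\mu$ with $\kappa^+<\mu$ at once, whether every stationary subset of $T^\mu_\kappa$ reflects.

\smallskip
Theorem \ref{main} is the main result. It shows that, in contrast with the continuum function, the reflection pattern obeys no infinitary law. Whatever can happen at finitely many $\aleph_n$ can happen at any other regular cardinals of the extension, and a pattern can be realised as soon as all its restrictions to finite sets can be.

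There are two difficulties. The first is that a set which reflects at cofinality $\lambda$ leaves copies of itself on $\lambda$, and these have reflection properties of their own. We control them by labelling the ordinals below each regular cardinal with words, so that the labellings at different cardinals cohere. The second is that non-reflecting sets added cofinally often below a limit cardinal may combine to give unwanted non-reflecting sets at that cardinal or its successor. We prevent this by the choice of ordering on the iteration.

Several tools are borrowed. The iterated Levy collapse comes from \cite{M}, and the use of approachability to preserve stationary sets from Shelah \cite{Sh}. The iteration is ordered like Magidor's iteration of Prikry forcing (see \cite{G}). Its effect is to force with a product of club-shooting posets modulo finite sets, a device for which we are indebted to the work of Cummings, Foreman and Magidor on squares \cite{CFM}.

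\section{Preliminaries}

A poset is \emph{$\lambda$-closed} if decreasing sequences of length less than $\lambda$ have lower bounds. For regular uncountable $\lambda$ such a poset preserves stationary subsets of $\lambda$. ``Almost all'' means ``all members of some club'', ``normal'' means increasing and continuous, and limit ordinals are nonzero. We refer to \cite{C} for the basic facts about projections and lifting of embeddings.

We need the strong form of strategic closure in which the opponent moves first at limit stages (see \cite{IY}).

\begin{definition}
A \emph{strategy} on a poset is a function $\sigma$ which assigns to a sequence $\langle p_\xi:\xi\le\eta\rangle$ of conditions a \emph{reply} extending $p_\eta$. A \emph{run} is a sequence $\vec p=\langle p_\xi:\xi<\eta\rangle$ such that $p_\zeta\le\sigma(\vec p\rs(\xi+1))$ whenever $\xi<\zeta<\eta$. The strategy is \emph{$\lambda$-good} if every run of limit length less than $\lambda$ has a lower bound.
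\end{definition}

If there is a $\lambda$-good strategy, then the intersection of fewer than $\lambda$ dense open sets is dense. The next fact is the absorption property of the Levy collapse \cite[\S14]{C}.

\begin{fact}\label{absorb}
Let $\lambda<\theta<\theta'$, with $\lambda$ regular and $\theta'$ inaccessible. If $\FU$ is separative and $\lambda$-closed and $|\FU|<\theta'$, then $\FU\times\Coll(\lambda,[\theta,\theta'))$ is forcing equivalent to $\Coll(\lambda,[\theta,\theta'))$.
\end{fact}

\begin{lemma}\label{lift}
In a model $W$, let $\lambda$ be regular and uncountable and let $\theta>\lambda$ be supercompact. Let $g$ be $\Coll(\lambda,{<}\theta)$-generic. Suppose that in $W[g]$ the poset $\FS$ has no minimal elements and has a $\lambda$-good strategy $\tau$, and let $K$ be $\FS$-generic over $W[g]$. Then in some extension $W^*$ of $W[g][K]$ by $\lambda$-closed forcing there are a sequence $\langle s_\xi:\xi<\lambda\rangle$ generating $K$ and an elementary $j:W[g]\to M^*\subseteq W^*$ with critical point $\theta$, such that $\langle j(s_\xi):\xi<\lambda\rangle$ belongs to $M^*$ and is a run of $j(\tau)$.
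\end{lemma}

\begin{proof}
In $W[g]$ let $\FU$ be the set of runs of length less than $\lambda$, ordered by end-extension. It is separative and $\lambda$-closed. Let $\FU_K$ consist of the runs in $\FU$ all of whose replies lie in $K$. Since $\FS$ adds no sequences of length less than $\lambda$, $\FU_K$ is $\lambda$-closed in $W[g][K]$.

Let $\vec s\in\FU_K$, let $s\in K$, and let $D\in W[g]$ be dense in $\FU$. By distributivity we may extend $s$ within $K$ so that it lies below all the replies in $\vec s$. Given any $s'\le s$, we can append $s'$ to $\vec s$, extend the result into $D$, and find a condition below all the replies in the extended run. By genericity some condition obtained in this way is in $K$. So $\vec s$ has an extension in $D\cap\FU_K$ with a term below $s$. It follows that an $\FU_K$-generic $U$ is $\FU$-generic over $W[g]$, and that its union is a run $\langle s_\xi:\xi<\lambda\rangle$ generating $K$.

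In $W$ let $j:W\to M$ witness that $\theta$ is $\chi$-supercompact for a large $\chi$. Let $h$ be $\Coll(\lambda,[\theta,j(\theta)))$-generic over $W[g][U]$, and put $W^*=W[g][U][h]$ and $M^*=M[g][U][h]$. By Fact \ref{absorb} applied in $M[g]$, we can lift $j$ to $j:W[g]\to M^*$. The closure of $M$ gives $j\rs\FS\in M^*$, so $\langle j(s_\xi):\xi<\lambda\rangle\in M^*$. Each proper initial segment of this sequence is the image under $j$ of a run of $\tau$, so the sequence is a run of $j(\tau)$.
\end{proof}

\begin{definition}
Let $\mu$ be regular and uncountable, with GCH holding below $\mu$. Fix an enumeration $\langle x_\beta:\beta<\mu\rangle$ of the bounded subsets of $\mu$. A limit ordinal $\alpha<\mu$ is \emph{approachable} if it has a cofinal subset of order type $\cf(\alpha)$ whose proper initial segments all lie in $\{x_\beta:\beta<\alpha\}$.

If $\mu$ is the successor of a singular cardinal, $\FA(\mu)$ is the poset of closed bounded sets of approachable points, ordered by end-extension. Otherwise $\FA(\mu)$ is trivial.
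\end{definition}

\begin{lemma}\label{ap}
$\FA(\mu)$ adds no sequences of length less than $\mu$, and forces that almost all $\alpha<\mu$ are approachable. If $\mu=\nu^+$ with $\nu$ singular, it has a $\nu$-good strategy.
\end{lemma}

\begin{proof}
If $\mu$ is inaccessible, then for almost all $\alpha$ every bounded subset of $\alpha$ is enumerated before $\alpha$. If $\mu=\nu^+$ with $\nu$ regular, the same is true of the bounded subsets of size less than $\nu$. In both cases almost all points are already approachable.

Let $\mu=\nu^+$ with $\nu$ singular. Almost all points of cofinality $\omega$ are approachable. Given $\langle p_\xi:\xi\le\eta\rangle$ with $\eta<\nu$ and $p_\eta\neq\emptyset$, reply by adding to $p_\eta$ an approachable point so large that all subsets of $\{\sup p_\xi:\xi\le\eta\}$ are enumerated before it. Reply to $\emptyset$ with $\emptyset$. In a nontrivial run of limit length less than $\nu$, any cofinal subset of $\{\sup p_\xi\}_\xi$ of least order type witnesses that the supremum is approachable. So the strategy is $\nu$-good. As $\nu$ is singular, no $\nu$-sequences are added.
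\end{proof}

\section{Some ZFC results}

\begin{theorem}\label{zfc}
The reflection pattern is closed.
\end{theorem}

\begin{proof}
For $n>0$ and a set $X$ of ordinals, let $\Tr_n(X)$ be the set of ordinals of cofinality $\rho_n$ at which $X$ reflects. We make two observations.

First, $\Tr_n(\Tr_m(X))\subseteq\Tr_n(X)$. Indeed if $\Tr_m(X)$ reflects at $\delta$ and $C$ is club in $\delta$, then $X$ reflects at a limit point of $C$ and therefore meets $C$.

Second, the reverse inclusion holds if $\Rf(\rho_n,\rho_m,\rho_k)$ holds and $X$ consists of points of cofinality $\rho_k$. For let $\delta\in\Tr_n(X)$, let $C$ be club in $\delta$, and let $e:\rho_n\to C$ be normal and cofinal. Then $e^{-1}[X]\cap T^{\rho_n}_{\rho_k}$ is stationary, so it reflects at some $\beta$ of cofinality $\rho_m$, and $e(\beta)\in C\cap\Tr_m(X)$.

Now fix a stationary $S\subseteq T^{\rho_n}_{\rho_k}$. For a word $w$ with elements $n=n_r>\dots>n_0=k$, put $S_w=\Tr_{n_r}(\cdots\Tr_{n_1}(S)\cdots)$. The two observations show that $w\vdash v$ implies $S_w\subseteq S_v$. Since $\rho_n\in S_{\{n,k\}}$, if $\{n,k\}\vdash\{n,m,k\}$ then $\Tr_m(S)$ is stationary in $\rho_n$.
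\end{proof}

The two implications noted in \cite{CS} say that $(n,m,l)$ and $(n,l,k)$ yield $(n,m,k)$, and that $(n,m,k)$ and $(m,l,k)$ yield $(n,l,k)$. Closure is a stronger requirement. The pattern consisting of
\[
(5,2,0),\quad(5,4,2),\quad(2,1,0),\quad(4,3,1),\quad(5,4,0),\quad(5,1,0)
\]
respects both implications. It is not closed, because (writing words as strings of digits)
\[
50\vdash520\vdash5420\vdash54210\vdash5410\vdash54310\vdash530 .
\]

\section{Some forcing constructions}

Fix a closed pattern $R$. A word \emph{from $n$ to $k$} is one with maximum $n$ and minimum $k$. If $\min u=\max v$ we write $uv$ for $u\cup v$. We adjoin a symbol $\top$, with the conventions that $\top\vdash x$ always, that $w\vdash\top$ for no word $w$, and that $\top x=x\top=\top$. The relation $\vdash$ is reflexive and transitive, the product is associative, and
\[
u\vdash u'\text{ and }v\vdash v'\quad\Longrightarrow\quad uv\vdash u'v'.
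\]

We first describe what is done at a single cardinal $\rho_n$, $n>0$. The definition is recursive: we assume that a total $m$-labelling $f_m$ has been fixed for each $m<n$, where $f_0=\emptyset$.

\begin{definition}
An \emph{$n$-labelling} is a function $f$, defined on an initial segment of the limit ordinals below $\rho_n$, such that the following hold whenever $\delta\in\mathrm{dom}(f)$ and $\cf(\delta)=\rho_m$.
\begin{enumerate}
\item $f(\delta)$ is $\top$ or a word from $n$ to $m$.
\item (Coherence at $\delta$.) If $m>0$ and $e:\rho_m\to\delta$ is normal and cofinal, then
\[
f(e(\xi))\vdash f(\delta)f_m(\xi)\quad\text{for almost all }\xi<\rho_m .
\]
\end{enumerate}
It is \emph{total} if it is defined at all limit ordinals below $\rho_n$. It has \emph{height} $\gamma$ if $\gamma$ is the largest point of its domain, and the empty labelling has height $0$.
\end{definition}

Coherence does not depend on the choice of $e$. A labelling which has a height can be extended to any greater limit height by using the label $\top$. The following lemma gives another way of passing limit stages.

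\begin{lemma}\label{copy}
Let $u$ be a word from $n$ to $m$, let $\beta\le\rho_m$ be a limit ordinal, and let $t:\beta\to\alpha$ be normal and cofinal in $\alpha<\rho_n$. Let $f$ be an $n$-labelling defined on the limit ordinals below $\alpha$, with $f(t(\xi))\vdash uf_m(\xi)$ for all limit $\xi<\beta$. Then we obtain an $n$-labelling by setting $f(\alpha)=uf_m(\beta)$ if $\beta<\rho_m$, and $f(\alpha)=u$ if $\beta=\rho_m$.
\end{lemma}

\begin{proof}
Only coherence at $\alpha$ is in question, and this is immediate if $\beta=\rho_m$. Otherwise let $\cf(\beta)=\rho_k>\omega$ and let $e:\rho_k\to\beta$ be normal and cofinal. By coherence of $f_m$ at $\beta$, for almost all $\xi$ we have
\[
f(t(e(\xi)))\vdash uf_m(e(\xi))\vdash uf_m(\beta)f_k(\xi).\qedhere
\]
\end{proof}

\begin{definition}
A condition in $\FL_n$ is a pair $(f,c)$, where $f$ is an $n$-labelling which has a height and $c$ is a closed set of ordinals contained in $f^{-1}\{\top\}$. There are two orderings:
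\begin{enumerate}
\item $(f',c')\le(f,c)$ iff $f'\supseteq f$.
\item $(f',c')\le^*(f,c)$ iff $f'\supseteq f$ and $c'$ end-extends $c$.
\end{enumerate}
\end{definition}

We force with $\le$, so the sets $c$ play no role at a single cardinal. They will matter at limit stages of the iteration. Notice that if $(f',c')\le(f,c)$, then $(f',c)$ is a $\le^*$-extension of $(f,c)$ which is $\le$-equivalent to $(f',c')$.

\begin{definition}
Let $f_n$ be a total $n$-labelling and $u$ a word from $n$ to $m$. A point $\delta$ is \emph{$u$-exact} if $f_n(\delta)=u$ and there is a normal cofinal $e:\rho_m\to\delta$ with $f_n(e(\xi))=uf_m(\xi)$ for all limit $\xi<\rho_m$.
\end{definition}

\begin{lemma}\label{label}
\begin{enumerate}
\item $(\FL_n,\le^*)$ has a $\rho_n$-good strategy. Hence $(\FL_n,\le)$ adds no sequences of length less than $\rho_n$, and adds a total $n$-labelling $f_n$.
\item In the extension, for every word $u$ with maximum $n$ the $u$-exact points are stationary in $\rho_n$. Moreover there are witnesses $e$ to $u$-exactness with $e(0)$ arbitrarily large below $\rho_n$.
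\end{enumerate}
\end{lemma}

\begin{proof}
Reply to the trivial condition with itself. Reply to any other $(f,c)$, where $f$ has height $\gamma$, by labelling $\gamma+\omega$ with $\top$ and adding it to $c$. In a nontrivial run of limit length less than $\rho_n$, the union of the sets $c$ is club in the supremum of the heights. So we may label this supremum with $\top$ and add it to that club. This proves the first claim.

For the second, let $m=\min u$, and fix a condition and a name $\dot D$ for a club. We build an increasing chain of labellings of heights $e(\xi)$ for $\xi\le\rho_m$, starting with an extension of the given condition whose height is as large as we please. At stage $\xi+1$ we force some ordinal between $e(\xi)$ and $e(\xi+1)$ into $\dot D$. At limit stages we use Lemma \ref{copy}. The last labelling forces that $e(\rho_m)$ is a $u$-exact point of $\dot D$.
\end{proof}

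Now assume that GCH holds in $V$ and that there is a proper class of supercompact cardinals. We may assume global choice. Let $\kappa_0=\omega$ and $\kappa_1=\omega_1$, and for $i\ge1$ let $\kappa_{i+1}$ be the least supercompact cardinal above $\kappa_i$. For limit $i$ let $\nu_i=\sup_{l<i}\kappa_l$. If $\nu_i$ is singular let $\kappa_i=\nu_i^+$. Otherwise let $\kappa_i=\nu_i$; then $i=\kappa_i$, and we call $i$ an \emph{inaccessible stage}.

We define an iteration $\langle\FP_i,\dot\FQ_i:i\in\mathrm{On}\rangle$, writing $G_i$ for a generic filter on $(\FP_i,\le)$. We will verify inductively that
\begin{equation}\tag{$*_i$}
\text{in $V[G_i]$, $\rho_l=\kappa_l$ for all $l\le i$, and GCH holds below $\kappa_i$.}
\end{equation}

\begin{definition}
$\FQ_0$ is trivial. For $i>0$, in $V[G_i]$,
\[
\FQ_i=\FA(\kappa_i)\times\FL_i\times\Coll(\kappa_i,{<}\kappa_{i+1}),
\]
where $\FL_i$ is defined from the labellings added at earlier stages. The orderings $\le$ and $\le^*$ on $\FQ_i$ are the product orderings, and differ only on the factor $\FL_i$.

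A condition in $\FP_n$ is a sequence $p=\langle p(i):i<n\rangle$, where $p(i)$ is a $(\FP_i,\le)$-name for an element of $\dot\FQ_i$, whose support is bounded below every inaccessible stage $i\le n$. We put $q\le p$ iff
\begin{enumerate}
\item $q\rs i\Vdash q(i)\le p(i)$ for all $i<n$, and
\item $q\rs i\Vdash q(i)\le^*p(i)$ for all but finitely many $i<n$.
\end{enumerate}
We put $q\le^*p$ iff this holds with no exceptions in the second clause.
\end{definition}

The symbol $\Vdash$ always refers to $\le$. Names are chosen from a set of representatives of minimal rank, so that $|\FP_a|\le\kappa_a$ for successor $a$. As usual for such iterations, $\FP_n$ factors as $\FP_a*\dot\FP_{[a,n)}$, where $\FP_{[a,n)}$ is defined in the same way in $V[G_a]$. The next lemma applies to these final segments as well.

\begin{lemma}\label{iter}
\begin{enumerate}
\item If $q\le p$, then by changing $q$ only at the exceptional coordinates we can obtain $q'\le^*p$ with $q'\le q\le q'$.
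\item If $b$ is a successor ordinal, then the conditions which are trivial below $b$, ordered by $\le^*$, have a $\kappa_b$-good strategy. Lower bounds for runs can be chosen with support the union of the supports.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, replace the closed set of $q(i)$ by that of $p(i)$ at each exceptional $i$, in the event that $q(i)\le p(i)$.

For the second, Lemmas \ref{ap} and \ref{label} give a $\kappa_b$-good strategy on each factor of $(\FQ_i,\le^*)$ for $i\ge b$, which answers the trivial condition with itself. Apply names for these strategies at each coordinate. Given a run of limit length less than $\kappa_b$, define a lower bound $q$ by recursion: $q\rs i$ forces that the $i$th coordinates form a run, and $q(i)$ names a lower bound for it. The union of fewer than $\kappa_b$ supports is bounded below each inaccessible stage above $b$.
\end{proof}

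In particular $\FP_{[a,n)}$ adds no sequences of length less than $\kappa_a$ when $a$ is a successor.

\begin{lemma}
$(*_n)$ holds for every $n$.
\end{lemma}

\begin{proof}
This is clear for $n\le1$. For $i\ge 1$ the poset $\FQ_i$ adds no sequences of length less than $\kappa_i$, and is a small forcing followed by the Levy collapse of $\kappa_{i+1}$. This takes care of successor steps.

Let $n$ be a limit. Every sequence of ordinals in $V[G_n]$ of length less than $\nu_n$ lies in $V[G_a]$ for all large successor $a<n$. So cardinals and their powers are as required below $\nu_n$. If $\kappa_n$ became singular, its cofinality would be less than $\nu_n$ and it would be singular in some $V[G_a]$, which is impossible as $|\FP_a|<\kappa_n$. Finally if $\nu_n$ is singular then $2^{\nu_n}=\nu_n^{\cf(\nu_n)}=\kappa_n$, since the $\cf(\nu_n)$-sequences all lie in a single small extension $V[G_a]$.
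\end{proof}

Let $G$ be generic for the direct limit of the $\FP_n$. By Lemma \ref{iter} and the usual argument for iterations with increasingly distributive tails, $V[G]$ satisfies ZFC. It satisfies GCH, its infinite regular cardinals are the $\kappa_i$, and every subset of $\kappa_n$ in $V[G]$ lies in $V[G_{n+1}]$.

We may regard the three factors of $\FQ_n$ as being added in the order written, since their definitions are not affected by the earlier factors. The last one is $\kappa_n$-closed. So the second conclusion of Lemma \ref{label} holds for $f_n$ in $V[G_{n+1}]$ and in $V[G]$. In these models almost all points of $\kappa_n$ are approachable.

\section{The main consistency result}

\begin{theorem}\label{main}
Assume that GCH holds and that there is a proper class of supercompact cardinals. Let $R$ be a closed pattern. Then there is a class-generic extension satisfying ZFC + GCH in which inaccessible limits of supercompact cardinals remain inaccessible and the following hold.
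\begin{enumerate}
\item For all $n>k$ there is a stationary $E\subseteq T^{\rho_n}_{\rho_k}$ such that, if $E$ reflects at a point of $T^{\rho_n}_{\rho_m}$, then $(n,m,k)\in R$.
\item Let $n>m>0$. Let $\mathcal S$ be a family of at most $\rho_m$ stationary subsets of $\rho_n$, each contained in some $T^{\rho_n}_{\rho_k}$ with $(n,m,k)\in R$. Then the members of $\mathcal S$ all reflect at a single point of $T^{\rho_n}_{\rho_m}$.
\end{enumerate}
In particular $\Rf(\rho_n,\rho_m,\rho_k)$ holds if and only if $(n,m,k)\in R$.
\end{theorem}

The proof occupies this section. The model is $V[G]$. An inaccessible limit of supercompact cardinals is an inaccessible stage, so it remains inaccessible.

For the first claim let $E=\{\alpha:f_n(\alpha)=\{n,k\}\}$, which is stationary by Lemma \ref{label}. Suppose that $E$ reflects at $\delta<\kappa_n$, where $\cf(\delta)=\kappa_m$. By coherence at $\delta$ there is $\xi$ with $\{n,k\}\vdash f_n(\delta)f_m(\xi)$. The right-hand side cannot be $\top$, so it is a word from $n$ to $k$ with $m$ as an interior element. Deleting the other interior elements gives $\{n,k\}\vdash\{n,m,k\}$. As $R$ is closed, $(n,m,k)\in R$.

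For the second claim it is enough to work in $V[G_{n+1}]$. We fix some notation. Let $\lambda=\kappa_m$, $\mu=\kappa_n$, $a=m+1$ and $u=\{n,m\}$. Let $W$ be the extension of $V[G_m]$ by the first two factors of $\FQ_m$. It is a small extension of $V$, so $\kappa_a$ is supercompact in $W$. We have $V[G_a]=W[g]$, where $g$ is $\Coll(\lambda,{<}\kappa_a)$-generic over $W$. In $W[g]$ let $\FR=\FP_{[a,n+1)}$, and write $V[G_{n+1}]=W[g][H]$ with $H$ generic for $(\FR,\le)$.

We want to lift a supercompact embedding to $W[g][H]$. The obstacles to finding a master condition are the labellings $f_i$ for $m<i\le n$, and we remove them in two steps. First we add clubs of points labelled $\top$ for all the $f_i$ with $m<i<n$. Then we add a club in $\mu$ of order type $\lambda$ along which $f_n$ coheres with $f_m$. Both steps must preserve the stationarity of the members of $\mathcal S$.

\begin{definition}
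For $p,q\in\FR$, $q\le^+p$ iff $q\le p$ and $q\rs n\le^*p\rs n$. We write $\Vdash^+$ for the forcing relation of $(\FR,\le^+)$.
\end{definition}

By Lemma \ref{iter} the identity is a projection from $(\FR,\le^+)$ to $(\FR,\le)$, and $(\FR,\le^+)$ adds no $\lambda$-sequences to $W[g]$. Force over $W[g][H]$ to obtain a filter $H^+$ which is $(\FR,\le^+)$-generic over $W[g]$ and whose upward closure under $\le$ is $H$. The next lemma is the reason for allowing only finitely many exceptions in the definition of $\le$.

\begin{lemma}\label{bound}
Every function from $\mu$ to $\mu$ in $W[g][H^+]$ is bounded pointwise by one in $W[g][H]$. Hence $\mu$ remains regular, and stationary subsets of $\mu$ in $W[g][H]$ remain stationary, in $W[g][H^+]$.
\end{lemma}

\begin{proof}
Work in $W[g]$, and let $\dot\alpha$ be an $(\FR,\le^+)$-name for an ordinal below $\mu$. We will show that every $p\in\FR$ has an extension $q$ for which there is $\beta<\mu$ with
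\begin{equation}\tag{$\dagger$}
q'\Vdash^+\dot\alpha<\beta\quad\text{for all }q'\le q .
\end{equation}
This suffices. In $W[g][H]$ we can choose such a pair $(q,\beta)$ with $q\in H$ for the name of each value of a given function, and each $q\in H$ lies $\le$-above a member of $H^+$.

Let $b$ be a successor ordinal with $a\le b\le n$. A \emph{$b$-head} is a condition in $\FP_{[a,b)}$, and a \emph{$b$-tail} is a condition in $\FR$ which is trivial below $b$. We write $s\cat r$ for the condition with head $s$ and tail $r$.

The $b$-heads have the $\kappa_b$-c.c.\ under $\le^*$. To see this we may assume $b>a$. Given $\kappa_b$ heads, we may assume that they have the same $\FL_i$-components for all $i<b$, since there are fewer than $\kappa_b$ possibilities. Under $\le$ the heads form a small forcing followed by the Levy collapse of $\kappa_b$, so two of them, $s_0$ and $s_1$, have a common $\le$-extension $s$. By Lemma \ref{iter} we may take $s\le^*s_0$. Then $s\le^*s_1$ too, because the orderings differ only on the $\FL_i$-components.

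\medskip
\noindent\emph{Claim.} Every $b$-tail has a $\le^*$-extension $r$, also a $b$-tail, such that $r\Vdash^+\dot\alpha<\beta$ for some $\beta<\mu$.

\medskip
Given a head $s$ and a tail $r$, choose $q\le^*s\cat r$ deciding $\dot\alpha$ in the sense of $\Vdash^+$, and let $s'=q\rs b$. Let $r'$ be the tail whose $i$th coordinate names $q(i)$ if $s'$ is in the generic filter, and $r(i)$ otherwise. By induction on the coordinates, $r'\le^*r$ and $s'\cat r'\le^*q$.

Repeating this step, we build pairwise $\le^*$-incompatible heads $s_\xi$ and a run of tails $r_\xi$ below the given one, such that $s_\xi\cat r_\xi$ decides $\dot\alpha$. We continue until the $s_\xi$ form a maximal antichain. This takes fewer than $\kappa_b$ steps, so by Lemma \ref{iter} the construction can be continued at limits and there is a tail $r$ below all the $r_\xi$. Every $\le^+$-extension of $r$ is $\le^+$-compatible with some $s_\xi\cat r$. Since $\kappa_b\le\mu$, the values decided are bounded in $\mu$. This proves the Claim.

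\medskip
Now we find $q$. There are three cases.

\smallskip
\noindent\emph{$n$ is a successor.} Apply the Claim with $b=n$ to the $n$-tail of $p$, getting $r$, and let $q=(p\rs n)\cat r$. Every $q'\le q$ satisfies $q'\le^+r$, so $(\dagger)$ holds.

\smallskip
\noindent\emph{$n$ is a limit and $\nu_n$ is singular.} Fix an increasing sequence $\langle b_\xi:\xi<\cf(n)\rangle$ of successor ordinals above $a$, cofinal in $n$, with $\cf(n)<\kappa_{b_0}$. We build a run of $b_0$-tails below the $b_0$-tail of $p$. At step $\xi$ we take a tail below the earlier replies, and replace its part on $[b_\xi,n]$ by an extension $r_\xi$ given by the Claim, with bound $\beta_\xi$. Let $r$ be a lower bound for the run, and put $q=(p\rs b_0)\cat r$ and $\beta=\sup_\xi\beta_\xi<\mu$.

We have $q\le^*r_\xi$ for every $\xi$. If $q'\le q$, then for some $\xi$ none of the finitely many exceptional coordinates lies in $[b_\xi,n)$. Since $r_\xi$ is trivial below $b_\xi$, it follows that $q'\le^+r_\xi$. So $(\dagger)$ holds.

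\smallskip
\noindent\emph{$n$ is an inaccessible stage.} Carry out the same construction for $\omega$ steps, choosing each $b_{\xi+1}<n$ above $b_\xi$ and above the part below $n$ of the supports used so far. Then $q$ is trivial on $[\sup_\xi b_\xi,n)$. If $q'\le q$, no coordinate in this interval can be exceptional, so again there are no exceptions in some $[b_\xi,n)$ and $q'\le^+r_\xi$.
\end{proof}

We turn to the second step.

\begin{definition}
$\FT$ consists of the empty function and all normal $t:\beta+1\to\mu$ such that $\beta<\lambda$ and $f_n(t(\xi))\vdash uf_m(\xi)$ for all limit $\xi\le\beta$. It is ordered by extension.
\end{definition}

All conditions in $\FT$ lie in $W[g]$. Given $t$ with domain $\beta+1$, take a witness $e$ to $u$-exactness with $e(0)>t(\beta)$. Then $t\cup e\rs(\beta,\beta']$ is a condition whenever $\beta<\beta'<\lambda$. So by Lemma \ref{label}, $\FT$ adds a normal cofinal map from $\lambda$ to $\mu$.

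\begin{lemma}\label{pres}
In $W[g][H^+]$, let $(n,m,k)\in R$ and let $S\subseteq T^\mu_{\kappa_k}$ be stationary. Then $\FT$ forces that $S$ is stationary in the ordinal $\mu$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_k$ and $v=\{m,k\}$. For every $\alpha\in S$ we have
\[
f_n(\alpha)\vdash\{n,k\}\vdash\{n,m,k\}=uv .
\]
The set $B$ of $v$-exact points of $f_m$ is stationary in $\lambda$, as no subsets of $\lambda$ have been added to $W[g]$.

Let $t_0$ force that $\dot D$ is club in $\mu$. Let $\mathfrak A$ be an expansion of $(H_\chi,\in)$, for a large regular $\chi$, by a well-ordering and constants for $\kappa,\lambda,\mu,\FT,t_0,\dot D$. Take $\chi'$ much larger than $\chi$. Choose $M\prec H_{\chi'}$, containing $\mathfrak A$ and the enumerations used to define approachability at $\lambda$ and $\mu$, such that $\alpha=M\cap\mu$ is an approachable point of $S$ above $\lambda$. Let $A$ witness the approachability of $\alpha$. Its proper initial segments lie in $M$.

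Since $\kappa<\lambda\subseteq M$, we can next choose $N\prec M$ of size less than $\lambda$, containing the same parameters and all the proper initial segments of $A$, such that $\beta=N\cap\lambda$ is an approachable point of $B$. Let $A'$ witness the approachability of $\beta$. Both $A$ and $A'$ have order type $\kappa$, and their proper initial segments lie in $N$.

Write $\mathrm{cl}(X)$ for the least elementary substructure of $\mathfrak A$ which includes $X$ and meets $\lambda$ in an ordinal. Define a continuous chain $\langle N_\xi:\xi<\kappa\rangle$ by $N_0=\mathrm{cl}(\emptyset)$ and
\[
N_{\xi+1}=\mathrm{cl}\bigl(N_\xi\cup\{\langle N_\zeta:\zeta\le\xi\rangle,A(\xi),A'(\xi)\}\bigr),
\]
where $A(\xi)$ and $A'(\xi)$ are the $\xi$th elements of $A$ and $A'$. These models have size less than $\lambda$, and each belongs to $N$. So $\alpha_\xi=\sup(N_\xi\cap\mu)$ and $\beta_\xi=N_\xi\cap\lambda$ define normal sequences cofinal in $\alpha$ and $\beta$ respectively.

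If $\kappa>\omega$, then by coherence at $\alpha$ and exactness of $\beta$ there is a club $C\subseteq\kappa$ such that for $\xi\in C$
\begin{equation}\tag{$\ddagger$}
f_n(\alpha_\xi)\vdash f_n(\alpha)f_k(\xi)\vdash uvf_k(\xi)=uf_m(\beta_\xi).
\end{equation}
If $\kappa=\omega$ let $C=\omega$. Enumerate $C$ as $\langle\xi_\eta:\eta<\kappa\rangle$. Since $2^{<\kappa}=\kappa$, all proper initial segments of $C$ lie in $N_0$.

We define a decreasing sequence $\langle t_\eta:\eta\le\kappa\rangle$ in $\FT$. Let $t_{\eta+1}$ be the first extension of $t_\eta$ in the well-ordering which is defined at $\beta_{\xi_\eta}$, takes a value above $\alpha_{\xi_\eta}$, and decides the least point of $\dot D$ above $\alpha_{\xi_\eta}$. At limit $\eta$, take the union and extend it continuously by one point.

For $\eta<\kappa$, the construction up to $t_{\eta+1}$ is definable in $\mathfrak A$ from $\langle N_\zeta:\zeta\le\xi_\eta\rangle$ and $C\cap\xi_\eta$. So $t_{\eta+1}$ and the point it decides lie in $N_{\xi_\eta+1}$. It follows that at a limit $\eta<\kappa$ the new value is $t_\eta(\beta_{\xi_\eta})=\alpha_{\xi_\eta}$, and $t_\eta$ is a condition by $(\ddagger)$. At the end the new value is $t_\kappa(\beta)=\alpha$, and $t_\kappa$ is a condition because $f_n(\alpha)\vdash uv=uf_m(\beta)$. It forces that $\dot D$ is unbounded in $\alpha$, and hence that $\alpha\in\dot D\cap S$.
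\end{proof}

In $W[g]$ let $\FS$ be the set of pairs $(p,t)$ with $p\in\FR$ and $p\Vdash\check t\in\dot\FT$, ordered by $\le^+$ in the first coordinate and extension in the second. It is dense in $(\FR,\le^+)*\dot\FT$.

\begin{lemma}\label{master}
$\FS$ has a $\lambda$-good strategy $\tau$ such that, for every run $\langle(p_\xi,t_\xi):\xi<\lambda\rangle$ of length $\lambda$, the conditions $p_\xi$ have a lower bound in $\FR$.
\end{lemma}

\begin{proof}
To reply to a sequence ending with $(p,t)$, first apply the strategies of Lemma \ref{iter} to every component except $\FL_n$. Then take a $\le^*$-extension below coordinate $n$ which decides the height of the $n$-labelling. Choose a limit ordinal $\gamma<\mu$ above this height and above the range of $t$. Extend the $n$-labelling to height $\gamma$ using $\top$, and append the value $\gamma$ to $t$.

Consider a run of limit length $\eta\le\lambda$. Since $\lambda<\kappa_a$, the proof of Lemma \ref{iter} gives a lower bound $q$ for all the components other than $\FL_n$. Let $t=\bigcup_\xi t_\xi$, let $\beta$ be its domain, and let $\alpha<\mu$ be the supremum of its range. Then $q\rs n$ forces that the union $f$ of the $n$-labellings is defined exactly on the limit ordinals below $\alpha$, and that $f(t(\zeta))\vdash uf_m(\zeta)$ for all limit $\zeta<\beta$.

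Extend $f$ to $\alpha$ as in Lemma \ref{copy}, and let $(f,\emptyset)$ be the $\FL_n$-component of $q$. Then $q\le^+p_\xi$ for all $\xi<\eta$. If $\eta<\lambda$, then $\beta<\lambda$ and $f(\alpha)=uf_m(\beta)$, so $(q,t\cup\{(\beta,\alpha)\})$ is a lower bound in $\FS$.
\end{proof}

We can now finish. Let $\mathcal S\in W[g][H]$ be as in the second claim of the theorem. Let $t:\lambda\to\mu$ be $\FT$-generic over $W[g][H^+]$, and let $K$ be the $\FS$-generic filter given by $H^+$ and $t$. By Lemmas \ref{bound} and \ref{pres}, for each $S\in\mathcal S$ the set $t^{-1}[S]$ is stationary in $\lambda$ in $W[g][K]$.

Apply Lemma \ref{lift} with $\theta=\kappa_a$ and the strategy $\tau$ of Lemma \ref{master}. We get $W^*$, an embedding $j:W[g]\to M^*$, and a sequence $\langle(p_\xi,t_\xi):\xi<\lambda\rangle$ generating $K$ whose pointwise image is a run of $j(\tau)$ in $M^*$. The sets $t^{-1}[S]$ are still stationary in $W^*$, which is an extension by $\lambda$-closed forcing.

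Since $j(\lambda)=\lambda$, Lemma \ref{master} and elementarity give $q\in j(\FR)$ below all the $j(p_\xi)$. Every member of $H$ lies $\le$-above some $p_\xi$, so $q$ is a lower bound for $j[H]$. Let $H^*$ be $j(\FR,\le)$-generic over $W^*$ with $q\in H^*$, and lift $j$ to
\[
j:W[g][H]\longrightarrow M^*[H^*].
\]
By elementarity $j(\FR)$ adds no $\lambda$-sequences to $M^*$, so all subsets of $\lambda$ in $M^*[H^*]$ lie in $W^*$.

The function $j\circ t=\bigcup_\xi j(t_\xi)$ is normal and belongs to $M^*$. In $M^*[H^*]$ the supremum $\delta$ of its range has cofinality $\lambda$, and so $\delta<j(\mu)$. For $S\in\mathcal S$ the set $(j\circ t)^{-1}[j(S)]=t^{-1}[S]$ is stationary in $\lambda$, so $j(S)$ reflects at $\delta$. As $|\mathcal S|\le\lambda$, we have $j(\mathcal S)=j[\mathcal S]$. By elementarity the members of $\mathcal S$ reflect at a common point of $T^\mu_\lambda$ in $W[g][H]$. Theorem \ref{main} is proved. \qed

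\section{More consistency results}

Questions about the joint consistency of instances of $\Rf$ now reduce to checking that a pattern is closed. Throughout this section we assume GCH and a proper class of supercompact cardinals, and the extensions satisfy GCH. We begin with the version of the theorem of Friedman and Levine in which all cofinalities are treated together.

\begin{theorem}\label{easton}
Let $Q$ be any class of pairs $(n,k)$ with $k+1<n$. There is a class-generic extension in which, for all $n>k$, every stationary subset of $T^{\rho_n}_{\rho_k}$ reflects below $\rho_n$ if and only if $(n,k)\in Q$. Moreover if $(n,k)\in Q$ then $\Rf(\rho_n,\rho_m,\rho_k)$ holds whenever $k<m<n$.
\end{theorem}

\begin{proof}
Let $R=\{(n,m,k):(n,k)\in Q,\ k<m<n\}$. If $(n,k)\notin Q$ then no step can be applied to $\{n,k\}$, so $R$ is closed. Apply Theorem \ref{main}. When $(n,k)\notin Q$, the set $E$ of its first claim reflects nowhere below $\rho_n$.
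\end{proof}

For example, let $Q$ consist of the pairs in which $n$ is a limit ordinal. Then $\Rf(\mu,\lambda,\kappa)$ holds for all $\kappa<\lambda<\mu$ when $\mu$ is inaccessible or the successor of a singular cardinal, while every $T^\mu_\kappa$ has a non-reflecting stationary subset when $\mu$ is the successor of a regular cardinal.

We can also dictate where reflection takes place. The first part of the next theorem gives the bounded reflection of \cite{CL,LH} for all cardinals and cofinalities at once.

\begin{theorem}
Each of the following holds in some class-generic extension.
\begin{enumerate}
\item For all regular $\kappa,\mu$ with $\kappa^+<\mu$, every stationary subset of $T^\mu_\kappa$ reflects below $\mu$, and some stationary subset of $T^\mu_\kappa$ reflects at no point below $\mu$ of cofinality greater than $\kappa^{+\omega}$.
\item For every limit ordinal $n$ and $0<m<n$, $\Rf(\rho_n,\rho_m,\omega)$ holds iff $m\in X_n$. Here $\langle X_n\rangle$ is any sequence given in advance such that $X_n$ is a set of successor ordinals below $n$.
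\end{enumerate}
\end{theorem}

\begin{proof}
For the first part let $R$ consist of the triples $n>m>k$ with $m<k+\omega$. By induction on the number of steps, every element other than $n$ of a word reached from $\{n,k\}$ is less than $k+\omega$. So $R$ is closed.

For the second let $R=\{(n,m,0):n\text{ limit},\ m\in X_n\}$. No insertion can be made in a word $\{n,m,0\}$ with $m$ a successor, so $R$ is closed. In both cases Theorem \ref{main} applies.
\end{proof}

\end{document}
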